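\documentclass[]{article}

\usepackage{amsmath,amssymb}
\usepackage{cite}

\def\d{{\rm d}}
\def\eps{\varepsilon}
\def\qed{\hfill$\Box$}

\begin{document}

\title{The range of ambiguity of entropy production\\ in continuous phase space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The entropy production of an underdamped system is usually computed from a ratio of short-time propagators. Luposchainsky and Hinrichsen found that two different ratios give the same local rate and asked how far this freedom extends. We answer this question in any dimension, for all consistent prescriptions whose increments have a diffusive limit. The accumulated ratio converges to the standard entropy production plus a bias $\delta$ and an independent white noise of intensity $v$. The possible values are exactly those with $(\delta-v/2)^2\le\kappa v$, where $\kappa$ measures the error of the forward propagator. We then evaluate their conjugation along Hamiltonian orbits with the exact propagator. For a noise amplitude $\Gamma(p)$ it overestimates the local rate by $\frac{52}{75}\Gamma'(p)^2$, even in equilibrium, and we give the corresponding formula in any dimension. No smooth conjugation that acts separately on the two end points and tends to the identity has a smaller excess. Finally, we give a conjugation that needs no distinction between even and odd variables and has no excess.
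\end{abstract}

\parskip 2mm

%=================================================
\section{Introduction}
%=================================================

Stochastic thermodynamics assigns an entropy production to each trajectory of a small system~\cite{Seifert}. For a jump process with rates $w_{c\to c'}$, a transition $c\to c'$ adds the amount
\begin{equation}
\Delta S_{\rm env}=\ln\frac{w_{c\to c'}}{w_{c'\to c}}
\end{equation}
to the entropy of the environment. In a continuous phase space the rates are replaced by propagators over a short time $h$. This requires two choices. Short-time propagators are not unique, and for a particle with inertia one has to decide which step is the conjugate of a given one.

Spinney and Ford (SF) conjugate a step by reversing the momenta~\cite{SF}. Luposchainsky and Hinrichsen instead move its end points along the Hamiltonian flow (HF), so that no parities have to be assigned~\cite{LH}. For one degree of freedom, and with propagators that are deterministic in the position, they showed that the two prescriptions give different differentials with the same local average. They concluded that the differential entropy production is ambiguous and left the range of this ambiguity as an open problem.

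Several parts of the picture are known. In continuous time, Chetrite and Gaw\c{e}dzki associate an entropy functional with any splitting of the drift into a conservative and a dissipative part~\cite{CG}. Its recovery from Gaussian propagators with different evaluation points is discussed in Refs.~\cite{Kwon,Cates}. For overdamped dynamics, Katsoulakis, Pantazis and Rey-Bellet proved that the Euler scheme with multiplicative noise has a spurious mean entropy production which survives the limit $h\to0$~\cite{KPR}. Non-Gaussian corrections to overdamped propagators, and their role in the entropy production, were worked out in Refs.~\cite{SAM,Kappler}. These studies of short-time ratios concern particular propagators. As far as we know, the set of all possible limits has not been determined, and the HF prescription has not been evaluated with the true transition probabilities.

The present work settles both points. Theorem~1 describes all limits of prescriptions that satisfy the moment conditions of Sect.~2. In particular, a prescription that converges at all along the true trajectories converges to the standard functional, whereas equality of the local rates does not make two prescriptions equivalent. Theorem~2 shows that with the exact propagator the HF prescription gives the standard result if and only if the noise covariance is independent of the momentum. It also provides a parity-free conjugation that works without this restriction. Theorem~3 shows that the excess of the HF prescription is the smallest possible one among conjugations of its type.

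Section~2 introduces the model, the class of prescriptions and the expansion of the exact propagator. The classification follows in Sect.~3. In Sect.~4 we compute the local rates of the conjugations and consider thermal equilibrium.

%=================================================
\section{Definitions and Notations}
%=================================================

\paragraph{Model:}
Let $x=(q,p)\in\mathbb R^{2d}$ obey the It\={o} equation
\begin{equation}
\label{Langevin}
\d q=p\,\d t\,,\qquad \d p=\bigl(F(x)+b(x)\bigr)\d t+\Gamma(x)\,\d W .
\end{equation}
The friction $b$ and the $d\times d$ matrix $\Gamma$ describe the bath. The force $F$ acts in the isolated system and satisfies $\nabla_p\cdot F=0$, which allows for nonconservative and magnetic forces. We assume that $F,b,\Gamma$ are smooth with bounded derivatives of all orders $\ge1$, and that the covariance $a=\Gamma\Gamma^T$ is bounded and uniformly positive definite. No symmetry under $p\to-p$ is assumed. We write $\partial_i=\partial/\partial p_i$ and sum over repeated indices. With
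\begin{equation}
X=p\cdot\nabla_q+F\cdot\nabla_p\,,\qquad L_0=b_i\partial_i+\tfrac12a_{ij}\partial_i\partial_j\,,\qquad L_\pm=L_0\pm X,
\end{equation}
the generator of (\ref{Langevin}) is $L_+$. The conjugate dynamics $L_-$ has the same bath, but follows the volume-preserving flow of the vector field $X=(p,F)$ backward.

\paragraph{Standard entropy production:}
Put $(\nabla\cdot a)_j=\partial_ia_{ij}$ and
\begin{equation}
\theta=a^{-1}(2b-\nabla\cdot a)\,,\qquad
\lambda=\theta\cdot b+\tfrac12a_{ij}\partial_i\theta_j=\tfrac12\,\theta\cdot a\theta+\tfrac12\nabla_p\cdot(a\theta)\,.
\end{equation}
The known functional associated with the pair $L_\pm$~\cite{CG} is the Stratonovich integral
\begin{equation}
\label{S}
S_t=\int_0^t\theta\circ(\d p-F\,\d t')=\int_0^t\lambda\,\d t'+\int_0^t\theta\cdot\Gamma\,\d W .
\end{equation}
For $d=1$, $F=-V'(q)$, $b=-\mu(p)p$ and $\Gamma=\Gamma(p)$, the two differentials compared in Ref.~\cite{LH} can be written as
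\begin{equation}
\label{two}
\theta\,(\d p-F\d t)+\tfrac12\theta'\,\Gamma^2\d t
\qquad\text{and}\qquad
\theta\,(\d p-F\d t)+\tfrac12\theta'\,\d p^2 ,
\end{equation}
and $\lambda$ is their common local rate. They are the It\={o} and the Stratonovich form of (\ref{S}), so that both sum to $S_t$ along a trajectory.

\paragraph{Admissible prescriptions:}
As in Ref.~\cite{LH}, three propagators enter the calculation. The steps $x\to x'$ are drawn from a Markov kernel $K_h(x'|x)$. Each step receives a forward weight $K_h^+(x'|x)$ and a conjugate weight $K_h^-(x|x')$. We write
\begin{equation}
K_h^+(x'|x)=e^{\ell_+}K_h(x'|x)\,,\qquad K_h^-(x|x')=e^{\ell_-}K_h(x'|x)\,,
\end{equation}
so that the differential entropy production is $s=\ell_+-\ell_-$. Only $K_h$ and the functions $\ell_\pm$ will be used, so $K_h$ need not have a density. Let $\langle\cdot\rangle_x$ be the average over $x'$ with respect to $K_h$, let $\Delta x=x'-x$, and denote rates by
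\begin{equation}
[Y](x)=\lim_{h\to0}h^{-1}\langle Y\rangle_x .
\end{equation}
These limits are always required to be locally uniform in $x$. A prescription is called \textit{admissible} if it has the following two properties.
\begin{itemize}
\item[(A1)] For $Y=(\Delta x,\ell_+,\ell_-)$ the rates $[Y_i]$ and $[Y_iY_j]$ exist and are continuous, and $\bigl[\,|Y|^3(1+e^{\ell_+}+e^{\ell_-})\bigr]=0$.
\item[(A2)] To first order in $h$, the kernels $K_h$ and $K_h^+$ generate $L_+$ and the kernel $K_h^-$ generates $L_-$. That is, for smooth $f,g$ of compact support,
\begin{equation}
\label{weak}
\int f(x)\,\langle\omega\,g(x')\rangle_x\,\d x=\int fg+o(h)+h\times
\begin{cases}\int fL_+g & \text{for }\omega=1,\ e^{\ell_+},\\[1mm] \int gL_-f & \text{for }\omega=e^{\ell_-}.\end{cases}
\end{equation}
\end{itemize}
Property (A1) says that the Kramers--Moyal expansion of the joint increments stops at second order. The propagators may have any shape, Gaussian or not, but they must be close to each other. Some condition of this kind is needed: if the weights were concentrated on steps that are almost never drawn, (A2) would say nothing about the observed values of $s$.

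\paragraph{Exact propagator:}
Let $G_h(x'|x)$ be the transition density of (\ref{Langevin}). We put $\eps=\sqrt h$ and describe a step by $\zeta=(u,w)$, where
\begin{equation}
\label{uw}
u=\frac{p'-p}{\eps}\,,\qquad w=\frac{\sqrt{12}}{\eps^3}\Bigl(q'-q-h\,\frac{p+p'}2\Bigr).
\end{equation}
The density of $\zeta$ is $\rho_\eps(\zeta|x)=(h^2/\sqrt{12})^d\,G_h(x'|x)$. Let $|\zeta|_x^2=u\cdot a(x)^{-1}u+w\cdot a(x)^{-1}w$, and let $\varphi_x\propto e^{-|\zeta|_x^2/2}$ be the corresponding normalized Gaussian.

We use the bounds of Delarue and Menozzi~\cite[Theorem 1.1]{DM}. They hold for (\ref{Langevin}) whenever the coefficients are Lipschitz and $a$ is bounded and uniformly positive definite. They state that for all $x,x'$ and $h\le1$,
\[
C^{-1}e^{-CI}\le h^{2d}G_h(x'|x)\le Ce^{-I/C},\qquad I=\frac{|p'-p_h|^2}{h}+\frac{|q'-q_h|^2}{h^3},
\]
where $(q_h,p_h)$ solves (\ref{Langevin}) without noise, starting at $x$. Up to errors $O(\eps(1+|x|))$ we have $(p'-p_h)/\eps=u$ and $(q'-q_h)/\eps^3=u/2+w/\sqrt{12}$. Hence, with another constant $C$,
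\begin{equation}
\label{bounds}
C^{-1}e^{-C|\zeta|^2-Ch|x|^2}\le\rho_\eps(\zeta|x)\le Ce^{-|\zeta|^2/C+Ch|x|^2}.
\end{equation}

Applying one constant linear map to both $q$ and $p$ preserves the form of (\ref{Langevin}). At a given point $x$ we can therefore use \textit{normalized coordinates}, in which $a(x)$ is the unit matrix. In these coordinates we define
\begin{equation}
T_{mij}=\partial_ma_{ij}(x)\,,\qquad \bar T_{mij}=\tfrac13(T_{mij}+T_{ijm}+T_{jim})\,,\qquad J=2T-3\bar T,
\end{equation}
and, with $|\cdot|^2$ the sum of the squared components,
\begin{equation}
\label{Lambda}
\Lambda(x)=\frac13|T|^2-\frac4{25}|\bar T|^2 .
\end{equation}
Normalized coordinates are unique up to orthogonal maps, so $\Lambda$ is well defined. Since $|\bar T|\le|T|$, we have $\Lambda\ge\frac{13}{75}|T|^2$, and $\Lambda$ vanishes only where $\nabla_pa=0$. For $d=1$ one has $|T|=|\bar T|=2|\partial_p\Gamma|$ and
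\begin{equation}
\Lambda=\frac{52}{75}\,(\partial_p\Gamma)^2 .
\end{equation}

\paragraph{Short-time expansion:}
The next lemma follows Watanabe's method~\cite{Watanabe}. Related Hermite expansions for degenerate noise are given in Refs.~\cite{IBG,IB}. We include a derivation because the precise first-order term is needed below.

\noindent\textbf{Lemma.} \textit{There are polynomials $\pi_n(x;\zeta)$ in $\zeta$, with coefficients smooth in $x$, such that for every $M>0$
\begin{equation}
\label{logexp}
\ln\rho_\eps(\zeta|x)=-\ln\det\bigl(2\pi a(x)\bigr)-\tfrac12|\zeta|_x^2+\eps\pi_1+\eps^2\bigl(\pi_2-\tfrac12\pi_1^2\bigr)+O(\eps^{5/2}),
\end{equation}
uniformly for $|\zeta|^2\le M\ln(1/\eps)$ and locally uniformly in $x$. In normalized coordinates $\pi_1=(F+b)\cdot u+\pi_{\rm e}+\pi_{\rm o}$, where the terms
\begin{align}
\label{pie}
\pi_{\rm e}&=\tfrac14T_{mij}\,u_m(u_iu_j+w_iw_j)-\tfrac12(T_{mii}+T_{iim})\,u_m\,,\\
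\label{pio}
\pi_{\rm o}&=\tfrac{\sqrt3}{12}\,J_{mij}\,w_m(u_iu_j-\delta_{ij})+\tfrac{\sqrt3}{20}\,\bar T_{mij}\,w_m(w_iw_j-3\delta_{ij})
\end{align}
are even and odd in $w$, respectively. Moreover $\int\pi_{\rm o}^2\,\varphi_x\,\d\zeta=\Lambda/2$.}

\noindent\textit{Proof.} For $0\le\tau\le1$ let $U_\tau=(p(h\tau)-p)/\eps$ and $Z_\tau=\int_0^\tau U$. With a rescaled Wiener process,
\begin{equation}
\label{scaled}
\d U=\eps\,(F+b)(y_\tau)\,\d\tau+\Gamma(y_\tau)\,\d W,\qquad y_\tau=(q+\eps^2\tau p+\eps^3Z_\tau,\;p+\eps U_\tau).
\end{equation}
We have $u=U_1$ and $w=\sqrt{12}\,(Z_1-U_1/2)=\int_0^1\chi\,\d U$, where $\chi=\sqrt3\,(1-2\tau)$. The solution of (\ref{scaled}) is smooth in $(\eps,x)$, including at $\eps=0$. Its parameter and Malliavin derivatives have moments of all orders, bounded uniformly in $\eps\le1$ and locally uniformly in $x$~\cite{Watanabe,Nualart}.

The Malliavin matrix of $(U_1,Z_1)$ is uniformly nondegenerate. Indeed, for $1-\nu\le\tau\le1$ the linearized equation gives, in every $L^n$,
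\[
D_\tau U_1=\Gamma(y_\tau)+O(\nu^{1/2}),\qquad D_\tau Z_1=(1-\tau)\Gamma(y_\tau)+O(\nu^{3/2}).
\]
Also $\int_0^\nu|k+\tau l|^2\d\tau\ge c\nu(|k|^2+\nu^2|l|^2)$ for all vectors $k,l$. The quadratic form of the Malliavin matrix at $(k,l)$ is therefore at least $\nu(|k|^2+\nu^2|l|^2)(c'-Y_\nu)$, where $c'>0$ and $Y_\nu=O(\nu)$ in every $L^n$, independently of $k,l$. So the smallest eigenvalue lies below $c'\nu^3/2$ with probability $O(\nu^n)$ for every $n$, and its inverse has all moments.

Malliavin integration by parts now shows that each $\eps$-derivative of the characteristic function of $\zeta$ decays faster than any power, uniformly in $\eps$. At $\eps=0$ the vector $\zeta$ has density $\varphi_x$, and its $\eps$-derivatives are finite sums of iterated Wiener integrals. The Taylor coefficients of the characteristic function are thus polynomials times a Gaussian. Fourier inversion gives, for every $N$ and uniformly in $\zeta$,
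\[
\rho_\eps=\varphi_x\,(1+\eps\pi_1+\dots+\eps^{N-1}\pi_{N-1})+O(\eps^N).
\]
In the stated region $\varphi_x\ge c\,\eps^{CM}$, and polynomials are bounded by powers of $\ln(1/\eps)$. Choosing $N>CM+3$ proves (\ref{logexp}).

To find $\pi_1$, use normalized coordinates and rotate $W$ so that $\Gamma(x)$ is the unit matrix. For $\alpha,\gamma\in\mathbb R^d$ let $k(\tau)=\alpha+\gamma\chi(\tau)$. By (\ref{scaled}),
\[
\alpha\cdot u+\gamma\cdot w=\int_0^1 k\cdot\d W+\eps\Bigl\{(F+b)\cdot\alpha+\partial_m\Gamma_{ij}\int_0^1W_mk_i\,\d W_j\Bigr\}+O(\eps^2).
\]
Inside an average, the factor $\exp({\rm i}\int k\cdot\d W)$ shifts $\d W$ by ${\rm i}k\,\d\tau$. The term of order $\eps$ in the characteristic function is therefore
\[
e^{-(|\alpha|^2+|\gamma|^2)/2}\Bigl\{{\rm i}(F+b)\cdot\alpha+\frac{{\rm i}^3}2\,T_{mij}\int_0^1(\alpha_m\tau+\gamma_m\psi)\,k_ik_j\,\d\tau\Bigr\},
\]
where $\psi=\sqrt3\,\tau(1-\tau)$ is the primitive of $\chi$. The required integrals over $[0,1]$ are
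\[
\textstyle\int\tau=\int\tau\chi^2=\frac12,\qquad\int\psi\chi=0,\qquad\int\psi=-\int\tau\chi=\frac{\sqrt3}6,\qquad\int\psi\chi^2=\frac{\sqrt3}{10}.
\]
Fourier inversion turns monomials in $({\rm i}\alpha,{\rm i}\gamma)$ into Hermite polynomials in $(u,w)$, which gives (\ref{pie}) and (\ref{pio}). By orthogonality,
\[
\int\pi_{\rm o}^2\,\varphi_x\,\d\zeta=\tfrac3{144}\cdot2|J|^2+\tfrac3{400}\cdot6|\bar T|^2 .
\]
This equals $\Lambda/2$ because $|J|^2=4|T|^2-3|\bar T|^2$. \qed

%=================================================
\section{Differential entropy production}
%=================================================

\paragraph{Range of the ambiguity:}
To an admissible prescription we assign three continuous functions on phase space,
\begin{equation}
\delta=[s]-\lambda\,,\qquad v=\bigl[(s-\theta(x)\cdot\Delta p)^2\bigr]\,,\qquad\kappa=[\ell_+^2]\,.
\end{equation}
Here $\delta$ is the bias of the local rate and $v$ is the intensity of the residual fluctuations. The function $\kappa$ measures the mismatch between the forward weight and the kernel that generates the steps. Let $x_t^h$ be the state of the chain generated by $K_h$ after $\lfloor t/h\rfloor$ steps from a fixed initial point, and let $S_t^h$ be the sum of $s$ over these steps.

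\noindent\textbf{Theorem 1.} \textit{(i) For every admissible prescription, the process $(x^h_t,S^h_t)$ converges in law to $(x_t,\Sigma_t)$, where $x_t$ solves (\ref{Langevin}) and
\begin{equation}
\label{limit}
\Sigma_t=S_t+\int_0^t\delta(x_{t'})\,\d t'+\int_0^t\sqrt{v(x_{t'})}\;\d W'
\end{equation}
with a Wiener process $W'$ that is independent of the trajectory.}

\noindent\textit{(ii) At every point of phase space,
\begin{equation}
\label{cone}
\Bigl(\delta-\frac v2\Bigr)^2\le\kappa\,v\,.
\end{equation}}

\noindent\textit{(iii) Let $K_h=G_h$, so that all sums $S_t^h$ can be evaluated on one solution of (\ref{Langevin}), and let $t>0$. If $v\equiv0$, then $S_t^h\to S_t$ in probability. Otherwise $S_t^h$ has no limit in probability.}

\noindent\textit{(iv) Any continuous functions $\kappa\ge0$, $v\ge0$ and $\delta$ that obey (\ref{cone}) belong to an admissible prescription with $K_h=G_h$.}

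Two ideas in the proof come from statistics. One is Le Cam's relation between the mean and the variance of a small log-likelihood ratio~\cite{vdV}. The other is that sums of functions of increments can generate an independent Wiener process~\cite{JP}. We prove (i)--(iii) here and (iv) in Sect.~4.

\paragraph{Constraints on the moments:}
For $\ell\in\{0,\ell_+,\ell_-\}$ expand $e^\ell g(x+\Delta x)$ to second order in $(\Delta x,\ell)$. The remainder is at most $C|Y|^3(1+e^\ell)$, so (A1) gives
\begin{align*}
\langle e^\ell g(x')\rangle_x=g+h\Bigl\{&\bigl([\ell]+\tfrac12[\ell^2]\bigr)g+\bigl([\Delta x]+[\ell\Delta x]\bigr)\cdot\nabla g\\
&+\tfrac12[\Delta x\,\Delta x^T]:\nabla\nabla g\Bigr\}+o(h).
\end{align*}
Since $L_0=\frac12\partial_ia_{ij}\partial_j+\frac12(a\theta)\cdot\nabla_p$ as an operator, and since $X$ has no divergence, the adjoint of $L_-$ is
\[
L_-^*=L_+-(a\theta)\cdot\nabla_p-\tfrac12\bigl(\nabla_p\cdot(a\theta)\bigr).
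\]
We now compare coefficients in (\ref{weak}). Given (A1), property (A2) holds if and only if $[\Delta x]$ and $[\Delta x\,\Delta x^T]$ are the drift and the covariance of (\ref{Langevin}) and
\begin{align}
\label{plus}
[\ell_+\Delta p]&=0\,,& [\ell_+]+\tfrac12[\ell_+^2]&=0\,,\\
\label{minus}
[\ell_-\Delta p]&=-a\theta\,,& [\ell_-]+\tfrac12[\ell_-^2]&=-\tfrac12\nabla_p\cdot(a\theta)\,.
\end{align}
The rates $[\ell_\pm\Delta q]$ vanish automatically because $[\,|\Delta q|^2]=0$.

\paragraph{Proof of the inequality:}
Let $r=s-\theta\cdot\Delta p$. By (\ref{plus}) and (\ref{minus}) we have $[r\Delta p]=0$. Writing $\ell_-=\ell_+-r-\theta\cdot\Delta p$, we obtain
\[
[\ell_-^2]=\kappa+v-2[\ell_+r]+\theta\cdot a\theta\,.
\]
The two equations on the right of (\ref{plus}) and (\ref{minus}) then give
\begin{equation}
[s]=-\tfrac12\kappa+\tfrac12[\ell_-^2]+\tfrac12\nabla_p\cdot(a\theta)=\lambda+\tfrac12v-[\ell_+r]\,.
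\end{equation}
The Cauchy--Schwarz inequality $[\ell_+r]^2\le\kappa v$ proves (ii).

\paragraph{Proof of convergence:}
We apply the diffusion approximation for Markov chains~\cite[Chap.~7, Cor.~4.2]{EK}. It gives convergence in law provided that the first two truncated moments per unit time converge locally uniformly to continuous limits, that steps of any fixed size have probability $o(h)$ locally uniformly, and that the limiting martingale problem is well posed.

For the chain $(x^h,S^h)$ the first two conditions follow from (A1), with
\[
[s]=\lambda+\delta\,,\qquad[s\,\Delta p]=a\theta\,,\qquad[s^2]=\theta\cdot a\theta+v\,.
\]
The limiting martingale problem is thus that of Eq.~(\ref{Langevin}) together with
\[
\d\Sigma=(\lambda+\delta)\,\d t+\theta\cdot\Gamma\,\d W+\sqrt v\,\d W'.
\]
It is well posed, because (\ref{Langevin}) has a unique strong solution for all times and $\Sigma$ is then obtained by integration. This proves (i).

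If $v\equiv0$, then $\delta\equiv0$ by (\ref{cone}). For any bounded continuous functional $\mathcal F$ of the trajectory, (i) shows that $S_t^h-\mathcal F$ converges in law to $S_t-\mathcal F$. Since $\mathcal F$ can be chosen arbitrarily close to $S_t$ in probability, $S_t^h\to S_t$ in probability.

If $v\not\equiv0$, then $\int_0^tv\,\d t'>0$ with positive probability, because $G_h>0$ by (\ref{bounds}). A limit of $S_t^h$ in probability would be a function of the trajectory. By (i), its conditional variance given the trajectory would equal $\int_0^tv\,\d t'$, which is a contradiction. This proves (iii). \qed

\paragraph{Consequences:}
By (iii), the agreement of the two expressions (\ref{two}) is an instance of a general rule: no admissible prescription converges to a function of the trajectory other than $S_t$. If $\kappa=0$, then $\delta=v/2$. In that case $\lambda$ is the smallest possible local rate, and any excess comes with noise.

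Neither of the two usual tests of a prescription is sufficient by itself. The correct local rate, $\delta=0$, is compatible with every $v$ between $0$ and $4\kappa$. On the other hand, the average of $e^{-(\Sigma_t-S_t)}$ over $W'$ is $\exp\int_0^t(v/2-\delta)\,\d t'$. So for $\kappa=0$ the limit inherits the integral fluctuation theorems of $S_t$, however large its bias is.

%=================================================
\section{Local entropy production rate}
%=================================================

\paragraph{Two conjugations without parity:}
We now remove all approximations of the propagator. We set $K_h=K_h^+=G_h$, and take as the conjugate weight the exact probability density of a conjugate step $z\to z'$ in the same forward process:
\begin{equation}
\label{exact}
s=\ln\frac{G_h(x'|x)}{G_h(z'|z)}=\ln\frac{\rho_\eps(\zeta|x)}{\rho_\eps(\tilde\zeta|z)}\,.
\end{equation}
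Here $\tilde\zeta=(\tilde u,\tilde w)$ denotes the variables (\ref{uw}) of the conjugate step. The conjugation of Ref.~\cite{LH} is
\begin{equation}
\label{HF}
\text{HF:}\qquad z=\Phi_{-h}(x')\,,\qquad z'=\Phi_h(x)\,,
\end{equation}
where $\Phi_h$ is either the flow of $X$ or its Euler approximation $x+hX(x)$. We compare it with a conjugation that keeps the positions in their original order and exchanges the transported momenta:
\begin{equation}
\label{EX}
\text{EX:}\qquad z=\bigl(q,\;p'-hF(x')\bigr)\,,\qquad z'=\bigl(q',\;p+hF(x)\bigr)\,.
\end{equation}
Like (\ref{HF}), this is a forward step in the same region of phase space, and no variable changes sign.

\noindent\textbf{Theorem 2.} \textit{Both prescriptions are admissible. With $\Lambda$ given by (\ref{Lambda}),
\begin{align}
\text{HF:}\qquad [s]&=\lambda+\Lambda\,,& v&=2\Lambda\,,\\
\text{EX:}\qquad [s]&=\lambda\,,& v&=0\,.
\end{align}
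Hence the EX sums always converge in probability to $S_t$. The HF sums do so if and only if $a$ is independent of $p$.}

\paragraph{Expansion of the ratio:}
Let $\sigma=-1$ for HF and $\sigma=+1$ for EX, and let $x$ range over a compact set. The exact flow is
\[
\Phi_h(x)=\bigl(q+hp+\tfrac12h^2F+O(h^3),\;p+hF+O(h^2)\bigr).
\]
Inserting the conjugate steps into (\ref{uw}) gives $\tilde w=-w+O(\eps^3)$ for the exact flow. For the Euler flow and for EX it gives $\tilde w=\sigma w+\sqrt3\,\eps\,(F(x')-F(x))$. In all cases
\begin{equation}
\label{conj}
z=x+\eps\,(0,u)+O(\eps^2),\quad \tilde u=-u+2\eps F(x)+O(\eps^2),\quad\tilde w=\sigma w+O(\eps^2).
\end{equation}
These Taylor expansions continue to any order. Their coefficients are polynomials in $\zeta$, and their remainders are polynomially bounded in $\zeta$ as long as $\eps|\zeta|\le1$.

Since $F$ grows at most linearly and has bounded derivatives, we also have, for all $\zeta$,
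\[
|\tilde\zeta-(-u,\sigma w)|\le C\eps(1+|\zeta|),\qquad|z|\le C(1+\eps|\zeta|).
\]
For small $h$ it follows from (\ref{bounds}) that both densities in (\ref{exact}) are at most $Ce^{-|\zeta|^2/C}$ and that $|s|\le C(1+|\zeta|^2)$. If $M$ is large, the region $|\zeta|^2>M\ln(1/\eps)$ therefore contributes $o(h)$ to every moment in (A1). In the remaining region the Lemma applies to both densities and gives
\[
s=\eps s_1+\eps^2s_2+O(\eps^{5/2}),
\]
where $s_1,s_2$ are polynomials in $\zeta$ that depend smoothly on $x$.

In normalized coordinates $a_{ij}(z)=\delta_{ij}+\eps T_{mij}u_m+O(\eps^2)$, so that (\ref{logexp}) and (\ref{conj}) yield
\[
s_1=T_{mii}u_m-2F\cdot u-\tfrac12T_{mij}u_m(u_iu_j+w_iw_j)+\pi_1(u,w)-\pi_1(-u,\sigma w).
\]
The last two terms add up to $2(F+b)\cdot u+2\pi_{\rm e}+(1-\sigma)\pi_{\rm o}$. Inserting (\ref{pie}) and using $\theta_m=2b_m-T_{iim}$, we find
\begin{equation}
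\label{s1}
s_1=\theta\cdot u+(1-\sigma)\,\pi_{\rm o}\,.
\end{equation}
This polynomial has Gaussian mean zero. Hence $[s]=\int(s_2+s_1\pi_1)\varphi_x\,\d\zeta$ exists and is continuous. The second moments involving $s$ converge to the corresponding Gaussian integrals, and the third moments in (A1) are $o(h)$. Thus (A1) holds. By (\ref{s1}) and the Lemma, $v=(1-\sigma)^2\Lambda/2$.

\paragraph{Consistency of the conjugate weight:}
It remains to check (A2) for the conjugate weight, that is, to expand
\[
\iint f(x)\,g(x')\,G_h(z'|z)\,\d x\,\d x' .
\]
For small $h$ the map $(x,x')\mapsto(z,z')$ is a diffeomorphism. Its Jacobian has modulus $1+O(h^2)$ because $\nabla_p\cdot F=0$. We take $z=(\tilde q,\tilde p)$ and $z'=(\tilde q',\tilde p')$ as integration variables. Then $z$ ranges over a compact set, and $z\to z'$ is a step of (\ref{Langevin}). In particular $\tilde q'-\tilde q=h\tilde p+O(h^{3/2})$ in every $L^n$. Solving (\ref{HF}) or (\ref{EX}) for $x$ and $x'$ gives, in both cases and in the same sense,
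\[
x=z+\bigl(0,\;\tilde p'-\tilde p-hF(z)\bigr)+O(h^{3/2}),\qquad x'=z+hX(z)+O(h^{3/2}).
\]
The integral therefore equals
\[
\int(f+hL_0f)(g+hXg)\,\d z+o(h)=\int fg+h\int g\,(L_0-X)f+o(h),
\]
as required. Finally $\kappa=0$, so (\ref{cone}) gives $\delta=v/2$ without any need to compute $s_2$. This proves Theorem~2. \qed

The excess has a simple origin. The variable $w$ is proportional to the area between the momentum path $p(t)$ and its chord. Traversing the momentum path in the opposite direction leaves this area unchanged, whereas the HF conjugation reverses its sign. When the noise depends on $p$, the distribution of the area is asymmetric, as expressed by $\pi_{\rm o}$, and the change of sign is counted as irreversibility. The midpoint propagator of Ref.~\cite{LH} is concentrated on $w=0$ and does not contain this effect.

\paragraph{Attaining the whole range:}
We can now prove Theorem~1(iv). Let $K_h=G_h$, and let $\xi$ be the first component of $a(x)^{-1/2}w$. Put
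\[
e_1=c_1\bigl(\sin\xi-\langle\sin\xi\rangle_x\bigr),\qquad e_2=c_2\bigl(\cos\xi-\langle\cos\xi\rangle_x\bigr),
\]
where $c_1,c_2$ are chosen to give unit variance when $\xi$ is a standard Gaussian. These variables are bounded and centered. By the Lemma and (\ref{bounds}), they become orthonormal and uncorrelated with $u$ as $h\to0$, locally uniformly in $x$. Because of (\ref{cone}) we may define
\[
\begin{pmatrix}\eta_1\\ \eta_2\end{pmatrix}=\sqrt h\begin{pmatrix}\kappa& v/2-\delta\\ v/2-\delta& v\end{pmatrix}^{1/2}\begin{pmatrix}e_1\\ e_2\end{pmatrix}.
\]
Then $[(\eta_1-\eta_2)^2]=\kappa+2\delta$ and $[\eta_i\Delta p]=0$. Since the residual of $s^{\rm EX}$ has zero intensity, also $[\eta_is^{\rm EX}]=0$. It follows that
\[
\ell_+=\eta_1-\tfrac12h\kappa\,,\qquad\ell_-=-s^{\rm EX}+\eta_1-\eta_2-\tfrac12h(\kappa+2\delta)
\]
satisfy (A1), (\ref{plus}) and (\ref{minus}), so the prescription is admissible. It has $[\ell_+^2]=\kappa$ and $s=s^{\rm EX}+\eta_2+h\delta$, which gives the desired $v$ and $\delta$. \qed

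\paragraph{Conjugations acting separately on the end points:}
Each end point in (\ref{EX}) is built from both $x$ and $x'$. The SF and HF conjugations are of the simpler form
\begin{equation}
\label{separate}
z=\Psi_h(x')\,,\qquad z'=\Theta_h(x)\,.
\end{equation}
One may ask whether a better choice of these two maps removes the excess. Let $\Psi_h$ and $\Theta_h$ be arbitrary maps that are smooth in $(h,x)$ up to $h=0$. We also allow any function $j_h(x,x')$ with the same smoothness, for example the logarithm of a Jacobian, to be added to (\ref{exact}) by modifying the conjugate weight.

\noindent\textbf{Theorem 3.} \textit{Suppose that $s\to0$ in probability for every $x$, as is the case for an admissible prescription. Then $\Psi_0$ and $\Theta_0$ are the same map $R$, which has the form $R(q,p)=(Q(q),P(q,p))$. At every point where the Jacobian matrices $Q_q$ and $P_p$ are equal,
\begin{equation}
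\label{nogo}
\liminf_{h\to0}\,h^{-1}\bigl\langle(s-c\cdot\Delta p)^2\bigr\rangle_x\ \ge\ 2\Lambda(x)\qquad\text{for all }c\in\mathbb R^d .
\end{equation}
An admissible prescription has $[s]\ge\lambda+\Lambda$ at such a point. The condition $Q_q=P_p$ holds everywhere if $R$ is the identity. For $d=1$ it holds exactly where $R$ preserves the orientation of the phase plane.}

\noindent\textit{Proof.} Fix $x$ and $\zeta$, so that
\[
x'=\bigl(q+\eps^2p+\eps^3(u/2+w/\sqrt{12}),\;p+\eps u\bigr).
\]
Then $\eps^3\tilde\zeta$ is smooth in $\eps$, with Taylor coefficients that are polynomials in $\zeta$. If a coefficient of order below three were nonzero, then $|\tilde\zeta|\to\infty$ for almost every $\zeta$. By (\ref{bounds}) we would have $s\to\infty$ for these $\zeta$, contrary to the assumption. So $\tilde\zeta$ contains no negative powers of $\eps$, at any $x$.

The leading terms of $\tilde u$ and $\tilde w$ now give $\Psi_0=\Theta_0=(Q,P)$, and the term of order $\eps^{-2}$ in $\tilde w$ gives $\nabla_pQ=0$. Define smooth functions $A_h,B_h$ in terms of the position and momentum components of the two maps by
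\[
\Theta_h^q-\tfrac h2\Theta_h^p=Q(q+\tfrac h2p)+hA_h\,,\qquad\Psi_h^q+\tfrac h2\Psi_h^p=Q(q-\tfrac h2p)+hB_h\,.
\]
Since $(q'-\frac h2p')-(q+\frac h2p)=\eps^3w/\sqrt{12}$, we obtain
\begin{equation}
\label{wtilde}
\tilde w=-Q_qw+\frac{\sqrt{12}}{\eps}\bigl(A_h(x)-B_h(x')\bigr)+O(\eps^2).
\end{equation}
Hence $A_0=B_0$, and $\tilde\zeta$ tends to $\tilde\zeta_0=-\bigl(P_pu,\;Q_qw+\sqrt{12}\,(u\cdot\nabla_p)A_0\bigr)$.

By (\ref{logexp}), the condition $s\to0$ forces $|\tilde\zeta_0|^2_{Rx}=|\zeta|_x^2$. The terms quadratic in $w$ give
\begin{equation}
\label{iso}
a(Rx)=Q_q\,a(x)\,Q_q^T .
\end{equation}
In particular $Q_q$ is invertible. The mixed terms then give $\nabla_pA_0=0$, and the terms quadratic in $u$ give (\ref{iso}) with $P_p$ in place of $Q_q$. For $d=1$ this means $P_p=\pm Q_q\ne0$, which proves the last statement of the theorem.

As $A_0$ does not depend on $p$, Eq.~(\ref{wtilde}) becomes $\tilde w=-Q_qw+\eps c_0(x)+O(\eps^2)$ with some vector $c_0$. Up to first order in $\eps$, the quantities $z$, $\tilde u$ and $j_h$ do not depend on $w$. Therefore $s=\eps s_1+O(\eps^2)$, and by the Lemma the part of $s_1$ that is odd in $w$ equals
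\begin{equation}
\label{odd}
\pi_{\rm o}(x;u,w)+\pi_{\rm o}(Rx;P_pu,Q_qw)+c'(x)\cdot w
\end{equation}
with some vector $c'$.

Suppose now that $Q_q=P_p=E$ at $x$. Differentiating (\ref{iso}) with respect to $p$ gives $E_{lk}\,(\partial_la)(Rx)=E\,\partial_ka(x)\,E^T$. Thus $E$ carries normalized coordinates at $x$ to normalized coordinates at $Rx$, and the tensor $T$ is the same in both. The first two terms of (\ref{odd}) are then equal. With respect to $\varphi_x$, the polynomial $\pi_{\rm o}$ is orthogonal to all linear functions and to all functions even in $w$. By Fatou's lemma, the left side of (\ref{nogo}) is at least
\[
\int(s_1-c\cdot u)^2\varphi_x\,\d\zeta\ \ge\ 4\int\pi_{\rm o}^2\,\varphi_x\,\d\zeta=2\Lambda .
\]
For an admissible prescription we take $c=\theta$ and use $\delta=v/2$. \qed

By Theorem~2 the HF conjugation attains this bound, so it is optimal among all conjugations (\ref{separate}) that tend to the identity. The SF map $R(q,p)=(q,-p)$ is not subject to the bound because it has $P_p=-Q_q$. If $a$ is even in $p$, the first two terms of (\ref{odd}) cancel for this map.

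\paragraph{Thermal equilibrium:}
Let $F=-\nabla V$ with a confining potential, and let the generalized Einstein relation $2b=\nabla\cdot a-\beta ap$ hold. Then $\theta=-\beta p$, and
\[
S_t=-\beta\bigl(\mathcal H(x_t)-\mathcal H(x_0)\bigr),\qquad\mathcal H=\tfrac12|p|^2+V(q),
\]
is the dissipated heat divided by the temperature. The EX sums converge to this quantity along the trajectory. Its mean vanishes in the Gibbs state $p_{\rm eq}\propto e^{-\beta\mathcal H}$. In the same state the limit of the HF sums has the mean
\begin{equation}
\langle\Sigma_t^{\rm HF}\rangle_{\rm eq}=t\int\Lambda(x)\,p_{\rm eq}(x)\,\d x\,,
\end{equation}
which is strictly positive whenever $a$ depends on $p$. An example that satisfies all our assumptions is $d=1$, $V=q^2/2$ and $\Gamma=1+e^{-p^2}$.

%=================================================
\section{Conclusion}
%=================================================

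For admissible prescriptions, the ambiguity pointed out by Luposchainsky and Hinrichsen consists of a bias and an independent noise, and the inequality (\ref{cone}) is the only constraint on them. Without the noise there is no bias. The entropy production is therefore unique whenever the limit is a function of the trajectory.

The agreement they found between the Hamiltonian-flow and the standard local rate extends to the exact propagator precisely when the noise covariance does not depend on the momentum. Otherwise there is an excess $\Lambda$. For one degree of freedom, a smooth conjugation acting separately on the end points can avoid this excess only by reversing the orientation of phase space. Their aim of dispensing with parities can nevertheless be reached in any dimension, by the exchange rule (\ref{EX}).

We have taken the division of the force into $F$ and $b$ as part of the physical model and have assumed smooth, time-independent coefficients. Prescriptions that violate (A1), for instance through rare large values of the logarithmic ratio, are not covered by the classification.

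\end{document}
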